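\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}
\title{The Riemannian Goldberg--Sachs theorem in six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Einstein six-manifolds whose Weyl tensor is algebraically special with respect to an almost Hermitian structure $J$. The higher-dimensional Goldberg--Sachs theorem says that $J$ is integrable if the Weyl tensor is otherwise generic. We remove the genericity assumption and determine the exceptions. On a dense open set, a non-integrable $J$ is nearly K\"ahler, or is the Eells--Salamon structure of a K\"ahler--Einstein twistor space, or can be rotated by a symmetry of the Weyl tensor. In the last two cases it can be replaced by an integrable structure. Hence an algebraically special Einstein six-manifold is locally Hermitian or nearly K\"ahler.

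We also show that an Einstein six-manifold whose Weyl tensor has trivial nullity and annihilates a spinor at each point is locally Calabi--Yau or nearly K\"ahler.
\end{abstract}

\section{Introduction and motivation}
The Goldberg--Sachs theorem \cite{GS} converts an algebraic property of the curvature of an Einstein four-manifold into a differential one. Its Riemannian form \cite{PB,AG} says that, where the self-dual Weyl tensor is non-zero, a positively oriented almost Hermitian structure $J$ is integrable exactly when that tensor is invariant under the rotations $e^{tJ}$.

Taghavi-Chabert \cite{TC1} extended one implication to all dimensions. Let $N$ be the bundle of $(1,0)$-vectors of $J$, which is an almost null structure. We call $J$ \emph{special} if the Weyl tensor $C$ satisfies
\begin{equation}\label{special}
C(X,Y,Z,\cdot)=0\qquad\text{for all }X,Y,Z\in N .
\end{equation}
Equivalently, $C$ is invariant under $e^{tJ}$. For Einstein metrics, the theorem of \cite{TC1} states that a special $J$ is integrable \emph{provided that $C$ is otherwise generic}, meaning that its components satisfy no further algebraic relations. What happens without this proviso is left open in \cite[\S5.1]{TC1}. The six-dimensional case was recast in spinor terms in \cite{BC}, and a refinement was conjectured in \cite{TC2}. On the Lorentzian side, where one studies aligned null directions, there are unconditional results on geodesy in all dimensions \cite{DR} and on shear in five \cite{OPPR}. To our knowledge, the degenerate Weyl tensors excluded in \cite{TC1} have not been analysed in any dimension above five.

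The proviso cannot simply be dropped. For an Einstein metric, \eqref{special} is Gray's second curvature identity \cite{Gr1}. It holds on strictly nearly K\"ahler six-manifolds, which are Einstein \cite{Gr2}, and on twistor spaces of half conformally flat Einstein four-manifolds with their non-integrable structure \cite{DMG}. The identity has also been studied under first-order assumptions on $J$, notably in the almost K\"ahler case \cite{Na}. We make no such assumption, and we show that in dimension six nearly K\"ahler geometry is the only obstruction.

\begin{thm}\label{thmA}
Let $(\mcM,g)$ be a connected six-dimensional Riemannian Einstein manifold, each of whose tangent spaces carries a special complex structure. Then at least one of the following holds.
\begin{enumerate}
\item Every point of a dense open subset has a neighbourhood with an integrable special almost Hermitian structure.
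\item The universal cover of $(\mcM,g)$ is strictly nearly K\"ahler.
\end{enumerate}
\end{thm}

The second alternative is needed: the homogeneous nearly K\"ahler metric on $S^3\times S^3$ has no integrable special structure, even locally. Theorem \ref{thmA} follows from a description of the special structures themselves.

\begin{thm}\label{thmB}
Let $J$ be a special almost Hermitian structure on an Einstein six-manifold. Every point of a dense open subset has a neighbourhood on which one of the following holds.
\begin{enumerate}
\item[(i)] $J$ is integrable.
\item[(ii)] $(g,J)$ is strictly nearly K\"ahler.
\item[(iii)] $g$ is the K\"ahler--Einstein metric on the twistor space of a half conformally flat Einstein four-manifold of positive scalar curvature, and $J$ is the Eells--Salamon structure \cite{ES}.
\item[(iv)] At each point, $C$ is invariant under a group $\SU(2)$ which moves $J$ in a two-sphere of special structures.
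\end{enumerate}
In cases (iii) and (iv) the neighbourhood carries an integrable special structure.
\end{thm}

In particular, if the scalar curvature is non-positive and $J$ is pointwise isolated among special structures, then $J$ is integrable.

The same analysis applies to spinors. The first integrability condition for a parallel or Killing spinor is that the Weyl tensor annihilate it. This condition is not sufficient in general \cite{NW}. In dimension six it fails only when the \emph{nullity} $\{X: C(X,\cdot,\cdot,\cdot)=0\}$ is non-trivial.

\begin{thm}\label{thmC}
Let $(\mcM,g)$ be a connected Einstein six-manifold. Suppose that at each point of some non-empty open set the Weyl tensor has trivial nullity and annihilates a non-zero spinor. Then the universal cover is strictly nearly K\"ahler or has holonomy contained in $\SU(3)$.
\end{thm}

As in \cite{TC1}, we read the Bianchi identity as a linear system for the Nijenhuis tensor. We find all Weyl tensors for which this system has a non-zero solution, and then decide which of them occur. Two older ideas are used. One is to exclude a curvature tensor by showing that it forces the integrability of a null structure with which it is incompatible, as in Brans's four-dimensional result \cite{Br}. The other is to replace a given structure by a better one, as in \cite{DR}.

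Section \ref{sec-alg} solves the algebraic problem, and section \ref{sec-geo} sets up the structure equations. Theorems \ref{thmA} and \ref{thmB} are proved in section \ref{sec-GS}. Section \ref{sec-deg} contains the proof of Theorem \ref{thmC} and examples. The components of the Bianchi identity are listed in an appendix.

\section{Algebraic preliminaries}\label{sec-alg}
\subsection{Spinors}
We use $\mathrm{Spin}(6)=\SU(4)$; see \cite{BC} for the dictionary. Let $V$ be the half-spin representation, with special unitary basis $e_A$ and dual basis $\zeta^A$. The index ranges are
\[
A,\dots,E\in\{0,1,2,3\},\quad i,\dots,n\in\{1,2,3\},\quad a,b,c,d\in\{0,1\},\quad p,q,r,s\in\{2,3\}.
\]
Put $U=\langle e_1,e_2,e_3\rangle$, $S=\langle e_0,e_1\rangle$ and $S'=\langle e_2,e_3\rangle$.

Complex vectors are elements of $\bigwedge^2V$, so covectors are quadratic elements of the algebra $\bigwedge V^*$. We write its product by juxtaposition, and set
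\[
[AB]=\zeta^A\zeta^B,\qquad (ABC)=\zeta^A\zeta^B\zeta^C .
\]
The sign $\wedge$ is kept for the exterior product of covectors. Complex conjugation acts by
\[
\overline{[01]}=[23],\qquad \overline{[02]}=-[13],\qquad \overline{[03]}=[12].
\]
We write $\gamma|_{AB}$ for the coefficient of $[AB]$ in a covector $\gamma$. We write $[A\cdot]$ for the span of the three covectors $[AB]$, so $\gamma\in[A\cdot]$ means $\gamma\zeta^A=0$.

The line through $e_A$ determines the orthogonal complex structure whose $(1,0)$-forms are $[A\cdot]$. Up to sign, every orthogonal complex structure arises from a line in $V$. Throughout, $J$ is the structure determined by $e_0$, and $\theta^i=[0i]$.

A Weyl tensor is a tracefree Hermitian tensor $\Psi^{AB}_{CD}=\Psi^{(AB)}_{(CD)}$. We also write it as the polynomial $\Psi^{AB}_{CD}z^Cz^Dw_Aw_B$. Conjugation interchanges $z$ and $w$.

\subsection{Special Weyl tensors}
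The structure $J$ is special exactly when the only non-zero components of $\Psi$ are
\[
\Psi^{00}_{00}=2\beta,\qquad \Psi^{0i}_{0j}=P^i_j,\qquad \Psi^{ij}_{kl}=K^{ij}_{kl}.
\]
The trace conditions are $\tr P=-2\beta$ and $K^{ik}_{jk}=-P^i_j$. Thus $P=0$ means that the Weyl tensor annihilates $e_0$. For $u,v\in U$, define elements of $\odot^2U$ by
\[
K(u,v)^{ij}=K^{ij}_{kl}u^kv^l,\qquad T(u,v)=K(u,v)-u\otimes Pv-Pv\otimes u .
\]

\begin{defn}
An endomorphism $\eta$ of $U$ is \emph{admissible} if $P\eta=\beta\eta$ and $T(\eta u,v)=T(\eta v,u)$ for all $u,v\in U$.
\end{defn}

If $P=0$, this says that $\eta$ is \emph{self-adjoint for $K$}, that is, $K(\eta u,v)=K(u,\eta v)$. Every polynomial in such an $\eta$ is again self-adjoint.

Let $\Psi_*=2(R^2-8RZ+6Z^2)$, where $R=z^0w_0+z^1w_1+z^2w_2$ and $Z=z^3w_3$. This Weyl tensor is invariant under the stabiliser of $\langle e_3\rangle$. It has $\beta=1$, $P=\diag(1,1,-4)$, and $T(u,\cdot)=0$ for $u\in\langle e_1,e_2\rangle$.

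\begin{lem}\label{rank2}
Let $\eta$ be admissible. If $\eta$ has rank three, then $P=0$. If its image is $\langle e_1,e_2\rangle$, then $\Psi=\beta\Psi_*+K'$, where $K'$ has $P=0$ and $\eta$ is self-adjoint for $K'$. In that case every polynomial in $\eta$ without constant term is admissible.
\end{lem}
\begin{proof}
We have $P=\beta$ on the image of $\eta$, and $\tr P=-2\beta$. In rank three this gives $P=0$. In rank two it gives $P=\beta\diag(1,1,-4)$, and then $T(u,\cdot)=K'(u,\cdot)$ for $u$ in the image.
\end{proof}

\begin{lem}\label{rank1}
Let $e_1\otimes\alpha\neq0$ be admissible. Then $T(e_1,v)=\alpha(v)\chi$, where $\chi\in\odot^2S'$ and $\alpha_p\chi^{pq}=0$. Moreover $\Psi=\Psi_0+Q+\bar Q$, where $Q^{pq}_{1l}=\alpha_l\chi^{pq}$ are the only components of $Q$, and $\Psi_0$ is the $\SU(S)$-invariant tensor with components
\[
\Psi^{ab}_{cd}=\beta(\delta^a_c\delta^b_d+\delta^a_d\delta^b_c),\qquad \Psi^{ap}_{bq}=\delta^a_bP^p_q,\qquad \Psi^{pq}_{rs}=K^{pq}_{rs}.
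\]
\end{lem}
\begin{proof}
Admissibility gives $Pe_1=\beta e_1$ and $T(e_1,v)=\alpha(v)\chi$ for some $\chi\in\odot^2U$. The trace conditions give $T(u,e_l)^{lj}=2(\beta u-Pu)^j$, so $\alpha_l\chi^{lj}=0$. The matrix
\[
\alpha_l\chi^{1j}=K^{1j}_{1l}-P^j_l-\beta\delta^j_1\delta^1_l
\]
is Hermitian, tracefree and of rank at most one. It therefore vanishes, so $\chi\in\odot^2S'$. We have now found all the components $K^{ij}_{1l}$, and their conjugates give the $K^{1l}_{ij}$.
\end{proof}

Put $F=(P-\beta)|_{S'}$, a Hermitian matrix of trace $-5\beta$. If $\chi$ has rank one, we choose $e_3$ so that $\chi\propto e_3\otimes e_3$, and then $\alpha_3=0$. If $\chi$ has rank two, then $\alpha_2=\alpha_3=0$. So the components of $Q$ are $Q^{pq}_{11}=\mu^{pq}$ and $Q^{33}_{12}=\nu$. When $Q\neq0$ there are three \emph{types}, relative to $(e_0,e_1)$:
\begin{center}
I: $\mu^{33}\neq0$ and $\mu^{2q}=0$;\qquad II: $\mu$ invertible and $\nu=0$;\qquad III: $\mu=0$ and $\nu\neq0$.
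\end{center}
These names are unrelated to the Petrov types.

\begin{lem}\label{dim2}
Let $K_0\neq0$ be a Weyl tensor whose only components are the $K^{pq}_{rs}$. Then $K_0(u,\cdot)\neq0$ for $0\ne u\in S'$. If a rank one endomorphism $e_2\otimes\alpha$ of $S'$ is self-adjoint for $K_0$, then $\alpha_3=0$ and $K_0=k(z^2w_3)^2+\cc$
\end{lem}
\begin{proof}
If $K_0(e_2,\cdot)=0$, only $K^{33}_{33}$ survives, and it vanishes by the trace condition. For the second claim apply Lemma \ref{rank1} with $e_2$ in place of $e_1$. It gives $K_0(e_2,v)=\alpha(v)\chi$ with $0\neq\chi\propto e_3\otimes e_3$ and $\alpha_3=0$. Again $K^{33}_{33}=0$.
\end{proof}

\begin{prop}\label{cases}
Let $\eta\neq0$ be admissible. In a suitable basis one of the following holds.
\begin{enumerate}
\item[(a)] $\eta$ is scalar and $P=0$.
\item[(b)] $P\neq0$, and $\eta$ has rank two and a double non-zero eigenvalue.
\item[(c)] $\Psi$ is $\SU(S)$-invariant.
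\item[(d)] $\Psi$ has type I.
\item[(e)] $\Psi$ has type II, $\eta^1_2=\eta^1_3=0$, and either $F$ is singular or $\eta=\eta^1_1\,e_1\otimes\theta^1\ne0$.
\item[(f)] $\Psi$ has type III and $\eta=\kappa+\gamma_0\,e_1\otimes\theta^2$ with $\gamma_0\neq0$. Here $\kappa=0$ unless $P=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Exclude (a) and (b). By Lemma \ref{rank2} and the Jordan form, some polynomial in $\eta$ is admissible and has rank one. We can take it non-nilpotent unless $\eta$ has a single eigenvalue. Write it as $e_1\otimes\alpha$ and apply Lemma \ref{rank1}. If $Q=0$ we have (c), and type I is (d).

In type II, $\eta$ commutes with $e_1\otimes\theta^1$. If $F$ is invertible, the image of $\eta$ is $\langle e_1\rangle$. This gives (e).

In type III, $e_1\otimes\alpha$ is nilpotent, so $\eta$ has a single eigenvalue $\kappa$. For $u$ in the image of $\eta$ we have $T(u,v)^{12}=\bar\nu u^3v^3$. Admissibility for the pair $e_2,e_3$ then gives $\eta^3_2=0$. If $\eta-\kappa$ had rank two, its square would be a multiple of $e_1\otimes\theta^2$, which forces $\eta^3_2\ne0$. This leaves (f).
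\end{proof}

\section{The geometry of almost null structures}\label{sec-geo}
Let $(\mcM,g)$ be an Einstein six-manifold, with local spin frame $e_A$ and $\nabla e_B=\omega^A_Be_A$. The matrix $\omega$ is tracefree and skew-Hermitian. The structure equations are
\begin{align}
\dd[AB]&=-\omega^A_C\wedge[CB]-\omega^B_C\wedge[AC],\label{S1}\\
\Omega^A_B:=\dd\omega^A_B+\omega^A_C\wedge\omega^C_B&=\Psi^{AC}_{BD}\Sigma^D_C+\lambda\Sigma^A_B.\label{S2}
\end{align}
Here $\lambda$ is a positive multiple of the scalar curvature, and $\Sigma^A_B=\sum_C[AC]\wedge\overline{[BC]}$. If $(A,B,C,D)$ is an even permutation, then $\Sigma^A_B=2[AC]\wedge[AD]$. Consequently, for $B\neq A$ and with no sum over $A$,
\begin{equation}\label{modA}
\Omega^A_B\equiv\sum_{D\neq A}\Psi^{AA}_{BD}\Sigma^D_A\mod[A\cdot],
\end{equation}
and the three forms $\Sigma^D_A$ are independent modulo $[A\cdot]$.

\begin{lem}\label{integ}
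The structure determined by $e_A$ is integrable if and only if $\omega^A_B\in[A\cdot]$ for all $B\neq A$. In that case $\Psi^{AA}_{BD}=0$ for all $B,D\neq A$.
\end{lem}
\begin{proof}
The first claim is the standard fact that an almost null structure is integrable exactly when it is totally geodetic \cite[\S3.2]{TC1}. The left side of \eqref{modA} then vanishes.
\end{proof}

\begin{lem}\label{bianchi}
For all $A,B,C$ we have the following equation in $\bigwedge^3V^*$, which we call $(AB;C)$:
\[
\sum_D\nabla\Psi^{AB}_{CD}\,\zeta^D=0 .
\]
Here $\nabla\Psi^{AB}_{CD}=\dd\Psi^{AB}_{CD}+\omega^A_E\Psi^{EB}_{CD}+\omega^B_E\Psi^{AE}_{CD}-\omega^E_C\Psi^{AB}_{ED}-\omega^E_D\Psi^{AB}_{CE}$.
\end{lem}
\begin{proof}
Identify $\bigwedge^3V^*$ with $V$, and write the left side as $X^{E|AB}_C$. The Bianchi identity is $\nabla\Psi^{AB}_{CD}\wedge\Sigma^D_B=0$. Three-forms split as $\odot^2V\oplus\odot^2V^*$, and each summand occurs once in the product of one-forms and two-forms. So the $\odot^2V$ part of the identity says that $X^{E|AB}_C$ is skew in $E,B$. It is also symmetric in $A,B$, and hence zero.
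\end{proof}

From now on $J$ is special. Split its intrinsic torsion by type:
\[
\omega^i_0=\eta^i+\tau^{ij}\bar\theta^j,\qquad \eta^i=\eta^i_j\theta^j .
\]
Then $J$ is integrable if and only if $\eta=0$, and nearly K\"ahler if and only if $\eta$ is scalar and $\tau=0$. By \eqref{S2},
\begin{equation}\label{02}
\Omega^i_0=(P+\lambda)^i_j\Sigma^j_0\quad\text{has type }(0,2),\qquad \Sigma^i_0=-\epsilon_{ijk}\bar\theta^j\wedge\bar\theta^k .
\end{equation}

\begin{prop}\label{adm}
The endomorphism $\eta$ is admissible. If $P=0$, then
\begin{equation}\label{sym}
K^{lm}_{ij}\tau^{jn}\quad\text{is symmetric in }l,m,n .
\end{equation}
\end{prop}
\begin{proof}
Equation $(00;l)$ reads $\omega^0_m(P-\beta)^m_l\zeta^0=0$, whose conjugate gives $P\eta=\beta\eta$. Equation $(ij;0)$ reads $T(e_m,e_l)^{ij}\omega^m_0\zeta^l=0$, and its $(0kl)$ coefficient is the other condition. If $P=0$, then $(0i;l)$ reads $K^{ji}_{lm}\omega^0_j\zeta^m=0$. The conjugate of its $(0mn)$ coefficient is \eqref{sym}.
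\end{proof}

All the alternatives that we meet are semi-algebraic conditions on smooth tensors. After passing to a dense open subset, each of them holds or fails throughout a neighbourhood of any given point, and adapted frames can be chosen smoothly. We do this without further comment. Hypotheses below are assumed on a non-empty open set.

\section{The Goldberg--Sachs theorem}\label{sec-GS}
We go through the cases of Proposition \ref{cases}, beginning with those that do not occur.

\subsection{The types I, II and III}
Let $\Psi=\Psi_0+Q+\bar Q$. We use equations \eqref{A1}--\eqref{A9} of the appendix, in which $\pi^p_a=F^p_q\omega^q_a$ and $\pi^a_p=-\overline{\pi^p_a}$. Write
\[
\omega^p_0=\eta^p+H^p_r[1r]+h^p[23],\qquad \omega^p_1=Y^p_r[0r]+y^p[01]+L^p_r[1r]+f^p[23].
\]
Admissibility gives $F^p_q\eta^q=0$. If $\eta^2=\eta^3=0$, the $(2,0)$ part of $\Omega^p_0$ gives
\begin{equation}\label{20}
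\big((H+Y)^p_r[0r]+y^p[01]\big)\wedge\eta^1=0 .
\end{equation}

\begin{prop}\label{typeI}
Type I does not occur.
\end{prop}
\begin{proof}
By \eqref{A3}, $\omega^3_0$ and $\omega^3_1$ lie in $[3\cdot]$. By \eqref{A5}, $\pi^2_1\in[0\cdot]$, so $\pi^1_2\in\langle[12],[13],[23]\rangle$. Multiplying \eqref{A2} for $r=2$ by $\zeta^1$ shows that $\pi^1_2|_{23}=0$. Hence $\pi^1_2\zeta^1=0$, and \eqref{A4} gives $\omega^3_2\in[3\cdot]$. Lemma \ref{integ} now gives $\mu^{33}=\Psi^{33}_{11}=0$, a contradiction.
\end{proof}

\begin{prop}\label{typeII}
The conditions in (e) cannot hold, even if $\eta=0$ is allowed when $F$ is singular.
\end{prop}
\begin{proof}
Put $t=\omega^1_0|_{23}$, and let $\epsilon_{23}=-\epsilon_{32}=1$. The $(01s)$ coefficients of \eqref{A3} with $a=1$, of \eqref{A2} and of \eqref{A8} give
\[
y=0,\qquad (F(H+Y))^r_q\,\epsilon_{qs}=t\mu^{rs},\qquad (F(H+Y))^p_s+\mu^{pq}\bar L^q_r\epsilon_{rs}=0 .
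\]
If $F$ is singular, the second equation forces $t=0$. Otherwise \eqref{20} gives $H+Y=0$, so again $t=0$. In both cases $F(H+Y)=0$, and so $L=0$. Since $y=L=0$, we have $\omega^1_p\in[1\cdot]$. Since $t=\eta^1_2=\eta^1_3=0$, we have $\omega^1_0\in[1\cdot]$. Lemma \ref{integ} gives $\mu=0$, a contradiction.
\end{proof}

\begin{prop}\label{typeIII}
Let $\Psi$ have type III, and let $\eta=\kappa+\gamma_0\,e_1\otimes\theta^2$ with $\kappa=0$ unless $P=0$. Then $\gamma_0=0$. If $P=0$, then also $\tau=0$.
\end{prop}
\begin{proof}
\emph{Case $P=0$.} Apply \eqref{sym}. Taking $i=1$ gives $\tau^{21}=\tau^{22}=0$. Taking $i=3$ then gives $\tau^{3n}=0$ and $\tau^{23}K^{2q}_{23}=0$. If $\tau^{23}\neq0$, the trace conditions leave
\[
K=w_3^2\big(2\nu z^1z^2+k(z^2)^2\big)+\cc
\]
This has type II relative to $(e_0,e_3)$, with $F=0$ and $\eta^3_1=\eta^3_2=0$, contrary to Proposition \ref{typeII}. So $\tau^{23}=0$, and $i=2$ gives $\tau^{11}=\tau^{12}=0$. Thus
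\[
\omega^p_0=\kappa[0p],\qquad\omega^1_0=\kappa[01]+\gamma,\qquad\gamma=\gamma_0[02]+\gamma_1[12].
\]
Suppose that $\gamma\neq0$. With $\DD\kappa=\dd\kappa-2\kappa\omega^0_0$, equation \eqref{02} becomes
\[
\DD\kappa\wedge[0p]+\kappa\bar\gamma\wedge[1p]+\omega^p_1\wedge\gamma=(\lambda-|\kappa|^2)\Sigma^p_0,\qquad\bar\gamma=\bar\gamma_1[03]-\bar\gamma_0[13].
\]
For $p=3$ this gives $\lambda=|\kappa|^2$ and $\DD\kappa|_{13}=\kappa\bar\gamma_1$. For $p=2$, the coefficients of $[13]\wedge[02]$ and $[13]\wedge[12]$ give
\[
\kappa\bar\gamma_1+L^2_3\gamma_0=0,\qquad-\kappa\bar\gamma_0+L^2_3\gamma_1=0 .
\]
Hence $\kappa(|\gamma_0|^2+|\gamma_1|^2)=0$. So $\kappa=\lambda=0$ and $\omega^p_1=n^p\gamma$. Equation \eqref{A8} for $p=2$ gives $n^3=0$. The equation for $\Omega^3_1$ is then
\[
n^2\,\omega^3_2\wedge\gamma=2\nu[02]\wedge[12].
\]
So $n^2\ne0$, and $\omega^3_2$ and $\gamma$ span $\langle[02],[12]\rangle$. Now \eqref{A9} with $pq=22$ and $a=1$ gives $K^{22}_{23}=0$, whence $K^{23}_{22}=K^{33}_{23}=0$. Also $\Omega^1_0=0$ gives $\dd\gamma\equiv0$ modulo $\gamma$.

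Rotate $e_0,e_1$ by an $\SU(2)$-valued function so that $\gamma$ becomes a multiple of $[02]$. In the new frame,
\[
\omega^3_a=0,\qquad\omega^2_a=n_a[02],\qquad\omega^3_2=x_0[02]+x_1[12],\quad x_1\neq0,
\]
and the old $e_0$ is a multiple of $n_1e_0-n_0e_1$. The condition on $\dd\gamma$ reads
\[
\omega^0_1\wedge[12]+\omega^2_3\wedge[03]\equiv0\mod[02].
\]
Therefore $x_0=0$ and $\omega^1_0\in\langle[03],[13]\rangle$. Next,
\[
\Omega^3_2\equiv-x_1\big(\omega^1_0\wedge[02]+\omega^2_0\wedge[10]+\omega^2_3\wedge[13]\big)\mod[12].
\]
Since $K^{23}_{22}=K^{33}_{23}=0$, the right side of \eqref{S2} for $\Omega^3_2$ has no term in $[03]\wedge[02]$ or $[13]\wedge[02]$. So $\omega^1_0=0$. Then $0=\Omega^0_1=\omega^0_2\wedge\omega^2_1$ gives $n_0n_1=0$. The old $e_0$ is thus a multiple of one of the new basis vectors, and $\omega^1_0$ vanishes in the old frame too. This contradicts $\gamma\neq0$.

\emph{Case $P\neq0$.} Here $F\neq0$. Suppose that $\gamma_0\neq0$. By \eqref{20}, $y=0$ and $Y^p_3=-H^p_3$. Put $n^p=H^p_2+Y^p_2$ and $L_r=L^p_re_p$. Comparing coefficients, we obtain
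\begin{align*}
\eqref{A2}:&\quad Fn=\nu h^2e_3,\quad H^2_3=0;\\
\eqref{A5}:&\quad FL_2=-\nu\bar h^3e_3,\quad FL_3=0,\quad Ff=\nu\bar H^3_2e_3;\\
\eqref{A6}:&\quad Fh=-\bar\nu H^3_2e_2;\\
\eqref{A8}:&\quad n^3=0,\quad L^3_2=0,\quad (Fn)^3=\nu\bar f^3.
\end{align*}
If $H^3_2\neq0$, then $F$ is invertible, and $h^2=\bar f^3$ says that $\tr F=0$. So $\beta$ vanishes identically. But \eqref{A1} gives $\dd\beta|_{12}=\overline{(Fh)^2}\neq0$. Hence $H^3_2=0$. Writing $n$ for the scalar $n^2$, we have
\[
H=\diag(H_2,H_3),\qquad Y=\diag(n-H_2,-H_3),\qquad Fh=Ff=0 .
\]
Now work modulo $[3\cdot]$, and let $\omega^3_2\equiv x_1[01]+x_2[02]+x_3[12]$. We have $\omega^3_a\equiv0$ and $\dd[A3]\equiv-\omega^3_2\wedge[A2]$. So \eqref{modA} for $\Omega^3_0$ and $\Omega^3_1$ gives
\begin{align}
(H_2-H_3)\,\omega^3_2\wedge[12]&\equiv0,\label{R0}\\
\omega^3_2\wedge\big((n-H_2+H_3)[02]+(L^2_2-L^3_3)[12]\big)&\equiv2\nu[02]\wedge[12].\label{R1}
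\end{align}
Equation \eqref{A9} with $pq=23$ gives
\begin{equation}\label{R2}
H_2T(e_2,e_3)^{23}=H_3T(e_3,e_2)^{23},\qquad\nu\bar x_3=nT(e_2,e_3)^{23},
\end{equation}
and shows that $x_2=0$ if $L=0$.

If $F$ is invertible, then $h$, $L$ and $n$ vanish. So $x_2=x_3=0$, contradicting \eqref{R1}.

Let $F$ have rank one. Then $nF^2_2=0$ implies $nFe_2=0$, so $h^2=0$. Pairing $FL_2$ with $h\in\ker F$ gives $h^3=0$. By \eqref{A7}, $\DD P|_{01}=2FH-FY=3FH$. As $P^p_p=-3\beta$, it follows that $\DD F|_{01}=3FH+\tr(FH)$. Since $F$ is singular everywhere, $\langle(\DD F)u,u\rangle=0$ for $u\in\ker F$. Therefore $\tr(FH)=0$.

If $H_2=H_3$, this gives $H=0$, so $\omega^p_0=0$. Then $\omega^p_1\wedge\omega^1_0=(P+\lambda)^p_q\Sigma^q_0$. Wedging with $\omega^1_0$, whose $(1,0)$ part is non-zero, shows that the right side vanishes. So $F$ is scalar, a contradiction.

If $H_2\neq H_3$, then \eqref{R0} gives $x_2=0$, and \eqref{R1} gives $x_3\neq0$. By \eqref{R2}, $n\neq0$ and $T(e_2,e_3)^{23}\neq0$. Thus $Fe_2=0$, and $\tr(FH)=0$ gives $H_3=0$. Now \eqref{R2} gives $H_2=0$, again a contradiction.
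\end{proof}

\subsection{Nearly K\"ahler structures}
\begin{prop}\label{NK}
In case (a), either $(g,J)$ is strictly nearly K\"ahler, or case (c) holds with $P=0$.
\end{prop}
\begin{proof}
Let $\eta=\kappa\neq0$. The $(2,0)$ part of \eqref{02} is
\[
(\DD\kappa)^{1,0}\wedge\theta^i=\kappa\,\tau^{ij}\epsilon_{jkl}\theta^k\wedge\theta^l .
\]
Wedging with $\theta^m$ and symmetrising in $i,m$ shows that $\tau^{ij}=\epsilon^{ijk}t_k$ for some $t$. Contracting \eqref{sym} with $\epsilon_{mnk}$ now gives $K^{lm}_{ik}t_m=0$, that is, $K(\bar t,\cdot)=0$. If $t=0$, the structure is nearly K\"ahler. Otherwise take $e_1$ along $\bar t$. Then $\Psi$ has only the components $K^{pq}_{rs}$.
\end{proof}

\subsection{Twistor spaces}
In this subsection $I\in\{0,1,2\}$ and $\rho,\sigma\in\{1,2\}$.

\begin{lem}\label{Mlemma}
Let $\Psi=\beta\Psi_*+K'$ with $\beta\neq0$. Suppose that $K'(u,v)=v^3\chi$ for all $v$, where $u^3=1$. Then $\beta$ is constant, and
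\[
\omega^3_I=M_{I0}[12]+M_{I1}[20]+M_{I2}[01],\qquad M_{0\rho}=0 .
\]
The matrix $\mathring M_{\rho\sigma}=M_{\rho\sigma}-M_{00}\delta_{\rho\sigma}$ satisfies
\begin{equation}\label{M}
\tr\mathring M=-4M_{00},\qquad5\beta\mathring M_{\rho\sigma}=\bar\chi_{\rho j}\tau^{j\sigma}.
\end{equation}
If $K'=0$, then $M=0$.
\end{lem}
\begin{proof}
We have
\[
\nabla(\beta\Psi_*)=\dd\beta\,\Psi_*+20\beta(2Z-R)(z^3\omega^I_3w_I-w_3\omega^3_Iz^I).
\]
The only components of $\nabla K'$ with an upper index $0$ are $\omega^0_kK'^{ki}_{jl}$. So $(0I;0)$ reads $\dd\beta\,\zeta^I=5\beta\omega^I_3\zeta^3$. Multiplying by $\zeta^3$ shows that $\dd\beta\in[3\cdot]$. Being real, $\dd\beta$ vanishes. Hence $\omega^I_3\in[3\cdot]$, which is the stated form of $\omega^3_I$.

Equation $(00;3)$ gives $M_{0\rho}=0$. Equation $(03;0)$ reads $\omega^3_I\zeta^I+\omega^3_0\zeta^0=0$, which is the first equation of \eqref{M}. Contracting $(0\rho;i)$ with $u^i$ gives
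\[
5\beta(\omega^\rho_3\zeta^0+\omega^0_3\zeta^\rho)=\chi^{\rho j}\omega^0_j\zeta^3 ,
\]
whose $(0\sigma3)$ coefficient is the conjugate of the second. If $K'=0$, then \eqref{M} gives $M_{00}=M_{\rho\sigma}=0$, and $(03;\rho)$ gives $M_{\rho0}=0$.
\end{proof}

\begin{prop}\label{twistor}
In case (b), either $\Psi=\beta\Psi_*$, so that (c) holds, or case (iii) of Theorem \ref{thmB} holds.
\end{prop}
\begin{proof}
Use Lemma \ref{rank2}. Let $\kappa$ be the double eigenvalue, and let $u$ span $\ker\eta$, with $u^3=1$. Then $K'(u,\eta v)=0$, so $K'(u,v)=v^3\chi$ and Lemma \ref{Mlemma} applies. By Lemma \ref{rank1} for $K'$, the tensor $\chi$ lies in $\odot^2(\langle e_1,e_2\rangle\cap u^\perp)$. Moreover $\eta$ is self-adjoint for the quadratic form $\bar\chi_{kl}=K'^{ij}_{kl}\bar u_i\bar u_j$. The $(2,0)$ part of $\Omega^3_0$ gives
\begin{equation}\label{M20}
(\mathring M_{\rho2}[01]-\mathring M_{\rho1}[02])\wedge\eta^\rho=0 .
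\end{equation}
We first show that $M=0$.

\emph{Step 1: $M_{00}=0$.} If $\chi=0$, this follows from \eqref{M}. If $\chi$ has rank one, take $\chi\propto e_2\otimes e_2$. Then $\mathring M_{1\sigma}=0$, and self-adjointness makes $\eta^2$ a non-zero multiple of $[02]$. So \eqref{M20} gives $\mathring M_{22}=0$, and $M_{00}=0$. If $\chi$ has rank two, then $u=e_3$, and $(33;3)$ reads
\[
20\beta\,\omega^3_I\zeta^I+\bar\chi_{\rho\sigma}\omega^\rho_3\zeta^\sigma=0 .
\]
With \eqref{M} this gives $M_{00}=0$, and also $M_{\rho0}=0$.

\emph{Step 2: $M=0$.} Now $\omega^3_0=0$, and the $(1,1)$ part of $\Omega^3_0$ gives
\begin{equation}\label{M11}
M_{\rho0}[12]\wedge\eta^\rho+(M_{\rho2}[01]-M_{\rho1}[02])\wedge\tau^{\rho j}\bar\theta^j=0 .
\end{equation}
By \eqref{M} and \eqref{M11}, the block $\hat\tau=(\tau^{\rho\sigma})$ satisfies $\hat\tau^t\bar\chi\hat\tau=0$. If $\chi$ has rank at most one, this implies $\bar\chi\hat\tau=0$. So $M_{\rho\sigma}=0$, and \eqref{M11} gives $M_{\rho0}=0$.

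Let $\chi$ have rank two, and suppose that $\hat\tau\neq0$. Its image is a $\bar\chi$-null line, which we take to be $\langle e_1\rangle$. By \eqref{M}, the only non-zero entries of $M$ and $\hat\tau$ are $M_{21}$ and $\tau^{11}$. By \eqref{M20}, $\eta^2=\kappa[02]$, and hence $\eta^1_1=\kappa$. Modulo $[2\cdot]$ we have
\[
\omega^2_0\equiv0,\qquad\omega^1_0\equiv\kappa[01],\qquad\omega^2_3=-\bar M_{21}[13],\qquad\dd[12]\equiv0 .
\]
Since $\omega^2_0=\kappa[02]+\tau^{23}[12]$, we find $\Omega^2_0\equiv\kappa\bar M_{21}[13]\wedge[03]\not\equiv0$. This contradicts \eqref{modA}. So $\hat\tau=0$ and $M=0$.

\emph{Step 3: the twistor space.} The line $\langle e_3\rangle$ is parallel, so $g$ is K\"ahler. From $\Omega^3_I=0$ we get $\lambda=4\beta$, and $K'$ has no component with an index $3$. Suppose that $K'\neq0$. Lemma \ref{dim2}, applied to $\langle e_1,e_2\rangle$, shows that $u=e_3$ and that $\eta$ has no nilpotent part. Together with $(0\rho;\sigma)$, it also gives $\tau^{\rho3}=0$. So $\omega^\rho_0=\kappa[0\rho]+t^\rho_\sigma[\sigma3]$. The $(2,0)$ part of $\Omega^\rho_0$ gives $t^\rho_\sigma=t\delta^\rho_\sigma$. Then \eqref{02} reads
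\[
\big(\DD\kappa+\kappa\bar t[12]+\kappa t[03]\big)\wedge[0\rho]+\big(\DD t+(10\beta-|\kappa|^2)[12]+t^2[03]\big)\wedge[\rho3]=0 ,
\]
where $\DD t=\dd t-(\omega^0_0+\omega^3_3)t$. As this holds for $\rho=1$ and $\rho=2$, both brackets vanish. So $\DD\kappa/\kappa$ is real, and $\omega^0_0$ is closed. The $(2,0)$ part of $\dd\omega^0_0=\Omega^0_0-\omega^0_\rho\wedge\omega^\rho_0$ is $2\kappa\bar t[01]\wedge[02]$. Hence $t=0$ and $|\kappa|^2=10\beta>0$.

Restrict to the ten-dimensional bundle of adapted frames with $\kappa>0$, on which $\omega^0_0=0$. Put $\vartheta^{0\rho}=[0\rho]$ and $\vartheta^{1\rho}=[\rho3]$, and let $\psi$ be the tracefree part of $(\omega^\rho_\sigma)$. By \eqref{S1},
\[
\dd\vartheta^{a\rho}=-\varphi^a_b\wedge\vartheta^{b\rho}-\psi^\rho_\sigma\wedge\vartheta^{a\sigma},\qquad
\varphi=\begin{pmatrix}-\frac12\omega^3_3&\kappa[12]\\-\kappa[03]&\frac12\omega^3_3\end{pmatrix}.
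\]
Both $\varphi$ and $\psi$ are $\mathfrak{su}(2)$-valued, and $\vartheta,\varphi,\psi$ form a coframe. So the bundle is locally the spin frame bundle of a Riemannian four-manifold, and $\mcM$ is open in its twistor space. The curvature of $\varphi$ satisfies
\[
(\dd\varphi+\varphi\wedge\varphi)^1_0=2\kappa^2\,\vartheta^{11}\wedge\vartheta^{12}
\]
in every frame. Hence the four-manifold is Einstein, and its Weyl tensor vanishes on the side of $\varphi$. The metric $g$ is a K\"ahler member of the canonical family of twistor metrics, so the base has positive scalar curvature \cite{FK}. The K\"ahler structure has $(1,0)$-forms $[01],[02],[12]$, and $J$ differs from it by reversal along the fibres.
\end{proof}

\subsection{Weyl tensors with $\SU(2)$ symmetry}
\begin{prop}\label{SU2}
In case (c) there is locally an integrable special structure.
\end{prop}
\begin{proof}
We may assume $\Psi\neq0$, since otherwise $g$ is conformally flat. Every line in $S$ defines a special structure. On the bundle of frames adapted to $S$, the forms $\omega^p_a$ are semibasic. So $\eta^2$ and $\eta^3$ depend only on the frame at a point.

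Suppose first that $\eta^2=\eta^3=0$ in all such frames. On the bundle $\mathbb{P}(S)$, declare $[12],[13],[23],\omega^1_0$ to be $(1,0)$-forms. They generate a differential ideal, by \eqref{S1} and \eqref{02}. By the Newlander--Nirenberg theorem, $\mathbb{P}(S)$ is a complex manifold, as in the twistor construction \cite{AHS}. A local complex hypersurface transverse to the fibres is a section along which $\omega^1_0\in\langle[12],[13],[23]\rangle$. For this section $\eta=0$.

Suppose now that $(\eta^2,\eta^3)\neq0$ in some frame. Then $F$ is singular. Taking $e_2\in\ker F$, we have $\Psi=\beta\Psi_*+K_0$, where $K_0$ has only indices in $S'$. If $K_0=0$, Lemma \ref{Mlemma} shows that $e_3$ defines a K\"ahler structure, which is special. So let $K_0\neq0$. Then $K_0$ has no self-adjoint endomorphism $e_2\otimes\alpha$ of rank one with $e_2\in\ker F$. For otherwise, by Lemma \ref{dim2}, $\Psi$ would have type I relative to $(e_0,e_2)$.

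We have $T(u,\cdot)=K_0(u,\cdot)$ on $S'$ for $u\in\ker F$. By \eqref{A9} and Lemma \ref{dim2}, $\eta^p_1=0$, and the non-zero matrix $(\eta^p_r)$ is self-adjoint for $K_0$. Its image lies in $\ker F$, so it has rank two. Thus $F=0$ and $\Psi=K_0$, and every self-adjoint endomorphism of $S'$ is scalar.

The equations $(ap;r)$ and $(pq;a)$ now read
\[
K^{qp}_{rs}\,\omega^a_q\zeta^s=0,\qquad K^{pq}_{rs}\,\omega^r_a\zeta^s=0 .
\]
They show that $\omega^p_a$ has no $[23]$ or $[01]$ term, and that $\omega^p_a=C_{ab}[bp]$ for some matrix $C_{ab}$. Since $\eta^p=C_{00}[0p]$, the symmetric part $\varsigma$ of $C_{ab}$ is non-zero. Put $\DD C_{ab}=\dd C_{ab}-\omega^c_aC_{cb}-\omega^c_bC_{ac}$. The equation $\Omega^p_a=\lambda\Sigma^p_a$ gives
\[
\big(\DD C_{ad}+C_{ab}C_{cd}[bc]\big)\wedge[dp]\equiv0\mod[23].
\]
This holds for $p=2$ and $p=3$, so the bracket vanishes modulo $[23]$. The symmetric part of $C_{ab}\epsilon^{bc}C_{cd}$ is a multiple of $\varsigma$. Hence $\DD\varsigma\equiv\phi\,\varsigma$ modulo $[23]$, for some one-form $\phi$.

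Choose $e_0$ with $\varsigma_{00}=0$, so that $\eta^2=\eta^3=0$. Then $\DD\varsigma_{00}=-2\varsigma_{01}\omega^1_0$. If $\varsigma_{01}$ vanishes identically, then $\DD\varsigma_{01}=-\varsigma_{11}\omega^1_0$. In either case $\omega^1_0\equiv0$ modulo $[23]$, so $\eta=0$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thmB}]
Where $\eta$ vanishes on an open set we have (i). Elsewhere apply Propositions \ref{adm} and \ref{cases}. Cases (d), (e) and (f) are excluded by Propositions \ref{typeI}--\ref{typeIII}. By Propositions \ref{NK} and \ref{twistor}, cases (a) and (b) lead to (ii), (iii) or (c). Case (c) is (iv). An integrable special structure is provided by the K\"ahler structure in (iii), and by Proposition \ref{SU2} in (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Einstein metrics are real-analytic \cite{DK}. So the special complex structures form an analytic subset of the twistor bundle of $\mcM$, and hence a countable union of submanifolds. This set surjects onto $\mcM$. By Sard's theorem it has a smooth local section inside any given open set. Apply Theorem \ref{thmB} to these sections. If (ii) never occurs, we obtain the first alternative.

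If (ii) occurs on an open set, then after scaling, the cone over that set carries a parallel $G_2$-form \cite{Ba}. On a simply connected analytic manifold, a locally defined parallel tensor extends globally \cite[Ch.~II, \S10]{KN}. So the cone over the universal cover of $\mcM$ carries a parallel $G_2$-form, and that cover is strictly nearly K\"ahler.
\end{proof}

\section{Further degeneracy}\label{sec-deg}
\subsection{Weyl tensors annihilating a spinor}
\begin{proof}[Proof of Theorem \ref{thmC}]
Since the nullity is trivial, $\Psi$ annihilates exactly one line in $V$. Indeed, if it annihilated $e_0$ and $e_1$, the vector $e_0\wedge e_1$ would lie in the complexified nullity. Let $e_0$ span this line. Then $P=0$, and $K(u,\cdot)\neq0$ for $u\neq0$. Cases (b) and (c) are therefore impossible. If $\eta\neq0$ somewhere, section \ref{sec-GS} shows that $J$ is strictly nearly K\"ahler on an open set.

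Suppose that $\eta=0$. We claim that $\tau=0$. Then $\langle e_0\rangle$ is parallel, \eqref{02} gives $\lambda=0$, and $\Omega^0_0=0$ gives a local parallel spinor. In both cases the theorem follows by analytic continuation, as above.

Assume that $\tau\neq0$. Then $K$ has no self-adjoint endomorphism of rank one. For otherwise $\Psi$ would have type I, II or III, and Propositions \ref{typeI}--\ref{typeIII} would give a contradiction. So every self-adjoint endomorphism is scalar.

Let $U_1$ and $U_2$ be the column and row spaces of $\tau$. By \eqref{sym}, $K(u,\cdot)$ takes values in $\odot^2U_2$ for $u\in U_1$. As $K$ is Hermitian, $K(u',\cdot)$ takes values in $\odot^2U_1^\perp$ for $u'\perp U_2$. If $\tau$ has rank one or two, one of these two spaces is a line. So $K(u,v)=\alpha(v)\chi$ for some $u\neq0$, and $u\otimes\alpha$ is self-adjoint. Hence $\tau$ is invertible.

Write $\bar\tau_{nk}=\overline{\tau^{nk}}$. By \eqref{sym},
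\[
K^{lm}_{ij}\tau^{jn}\bar\tau_{nk}=K^{ln}_{ij}\bar\tau_{nk}\tau^{jm},
\]
and the conjugate of \eqref{sym} shows that this is symmetric in $i,k$. So $\tau\bar\tau$ is self-adjoint for $K$, and $\tau\bar\tau=c$ is a non-zero real scalar.

Regard $\tau$ as a section of $U\otimes U$, with the connection $\DD$ given by $(\omega^i_j)$. Put $(\epsilon_v)_{jk}=\epsilon_{jkl}v^l$. The $(1,1)$ and $(0,2)$ parts of \eqref{02} are
\[
\DD^{1,0}\tau=-\tau\epsilon_\theta\tau,\qquad\epsilon_{mnl}\DD_{\bar m}\tau^{in}=-2\lambda\delta^i_l .
\]
The first gives $\DD^{1,0}\tau^{-1}=\epsilon_\theta$. Conjugating, and using $\tau=c\bar\tau^{-1}$, we get $\DD^{0,1}\tau=c^{-1}\bar\partial c\,\tau+c\,\epsilon_{\bar\theta}$. The second equation becomes
\[
c^{-1}(\partial_{\bar m}c)\,\tau^{in}\epsilon_{mnl}=2(c-\lambda)\delta^i_l .
\]
The left side is a singular matrix, so $c=\lambda$. Thus $\DD\tau=-\tau\epsilon_\theta\tau+\lambda\epsilon_{\bar\theta}$.

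Differentiate once more, using \eqref{S1}. On a pair $(X,\bar Y)$ of vectors of types $(1,0)$ and $(0,1)$, with $u=\theta(X)$ and $v=\bar\theta(\bar Y)$, the result is
\[
\DD^2\tau=2\lambda\big(uv^t\tau+\tau vu^t-(v^tu)\tau\big)-\tau vu^t\bar\tau^t\tau-\lambda uv^t\tau^t .
\]
On the other hand $\DD^2\tau=\Phi\tau+\tau\Phi^t$, where by \eqref{S2} the curvature of $U$ is
\[
\Phi=A+\lambda(2uv^t-v^tu)-\tau vu^t\bar\tau^t,\qquad A^i_j=2K^{ik}_{jl}u^lv_k .
\]
Comparison gives $A\tau+\tau A^t=0$. By \eqref{sym}, $A\tau$ is symmetric. Hence $A(\tau+\tau^t)=0$ for all $u,v$, and so $\tau$ is skew. But a skew $3\times3$ matrix is singular, a contradiction.
\end{proof}

\subsection{Examples}
\paragraph{The nearly K\"ahler alternative is needed.}
Consider the homogeneous nearly K\"ahler structure on $S^3\times S^3$. Here $P=0$, and $K\neq0$ is invariant under the isotropy group $\mathrm{SO}(3)$. So $K$ is a multiple of the tracefree part of $(z\cdot z)(w\cdot w)$, whose eigenvalues on $\odot^2U$ are in the ratio $5:-1$. The stabiliser of $\Psi$ therefore preserves the line $\langle e_0\rangle$ and the conic $z\cdot z=0$. Its Lie algebra is $\mathbb{R}J\oplus\mathfrak{so}(3)$. An element of this algebra acts on $N$ with eigenvalues $i(s-t),is,i(s+t)$, and has square $-1$ only if $t=0$. Thus $\pm J$ are the only special structures, and they are nowhere integrable.

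Take the product with two-spheres of the same Einstein constant. The rotations generated by a special structure preserve the curvature tensor, and hence the tangent spaces of the factors. This gives algebraically special Einstein metrics with no integrable special structure in every even dimension from six upwards.

\paragraph{Case (iv) occurs.}
Let $X$ be an Einstein four-manifold with vanishing self-dual Weyl tensor, and let $\Sigma$ be a surface with the same Einstein constant. On $X\times\Sigma$, combine the complex structure of $\Sigma$ with any positively oriented orthogonal complex structure on $TX$, varying arbitrarily from point to point. The result is special, and is in general not integrable.

\paragraph{The nullity assumption in Theorem \ref{thmC} is needed.}
The product of a line with the Ricci-flat cone over $\mathbb{CP}^2$ has curvature in $\mathfrak{su}(2)$ at every point. Its holonomy is $\mathrm{SO}(5)$, so it has no parallel spinor.

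\section{Conclusion and outlook}
For Riemannian Einstein metrics in dimension six, the genericity assumption in the Goldberg--Sachs theorem can be removed. It conceals nearly K\"ahler manifolds, K\"ahler--Einstein twistor spaces, and Weyl tensors that do not determine $J$. Only the first of these can fail to carry an integrable special structure.

Our proof uses the isomorphism $\mathrm{Spin}(6)=\SU(4)$, the positivity of the metric and the full Einstein equations. It says nothing about other signatures, or about the weaker Cotton--York hypothesis of \cite{TC1}, and it does not address the converse implication. It is natural to ask whether, in higher dimensions, the exceptions are still built from nearly K\"ahler manifolds and twistor spaces.

\appendix
\section{The Bianchi identity}
Let $\Psi=\Psi_0+Q+\bar Q$ be as in section \ref{sec-alg}, so that $\bar Q^{11}_{pq}=\bar\mu_{pq}$ and $\bar Q^{12}_{33}=\bar\nu$. Put
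\[
\pi^p_a=F^p_q\omega^q_a,\qquad\pi^a_p=\omega^a_qF^q_p,\qquad\omega_a=\omega^p_ae_p,\qquad\DD P^p_r=\dd P^p_r+\omega^p_qP^q_r-\omega^q_rP^p_q .
\]
The components of $\nabla\Psi_0$ that we need are
\begin{align*}
(\nabla\Psi_0)^{ab}_{cd}&=\dd\beta(\delta^a_c\delta^b_d+\delta^a_d\delta^b_c),&(\nabla\Psi_0)^{ab}_{cr}&=\delta^a_c\pi^b_r+\delta^b_c\pi^a_r,&(\nabla\Psi_0)^{ab}_{rs}&=0,\\
(\nabla\Psi_0)^{ap}_{cd}&=-\delta^a_c\pi^p_d-\delta^a_d\pi^p_c,&(\nabla\Psi_0)^{ap}_{cr}&=\delta^a_c\DD P^p_r,\\
(\nabla\Psi_0)^{pq}_{cd}&=0,&(\nabla\Psi_0)^{pq}_{cr}&=-T(\omega_c,e_r)^{pq}.
\end{align*}
Adding the connection terms of $\nabla(Q+\bar Q)$ in Lemma \ref{bianchi} gives the following equations. No derivative of $\mu$ or $\nu$ enters them.
\begin{align}
(0a;0):&\quad\dd\beta\,\zeta^a+\pi^a_r\zeta^r=0,\label{A1}\\
(01;r):&\quad\pi^1_r\zeta^0+\pi^0_r\zeta^1+\bar\mu_{rs}\omega^0_1\zeta^s+\delta^3_r\bar\nu\,\omega^0_2\zeta^3=0,\label{A2}\\
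(11;a):&\quad\bar\mu_{rs}\omega^r_a\zeta^s=0,\label{A3}\\
(11;2):&\quad2\pi^1_2\zeta^1=\bar\mu_{33}\omega^3_2\zeta^3\qquad\text{in type I},\label{A4}\\
(0p;1):&\quad\pi^p_1\zeta^0=\mu^{pq}\omega^0_q\zeta^1+\delta^p_3\nu\,\omega^0_3\zeta^2,\label{A5}\\
(1p;0):&\quad\pi^p_0\zeta^1+\delta^p_2\bar\nu\,\omega^3_0\zeta^3=0,\label{A6}\\
(0p;0):&\quad\DD P^p_r\zeta^r=2\pi^p_0\zeta^0+\pi^p_1\zeta^1,\label{A7}\\
(1p;1):&\quad\pi^p_0\zeta^0-\pi^p_1\zeta^1+\mu^{pq}\omega^1_q\zeta^1+\delta^p_3\nu\,\omega^1_3\zeta^2-\delta^p_2\bar\nu\,\omega^3_1\zeta^3=0,\label{A8}\\
(pq;a):&\quad T(\omega_a,e_r)^{pq}\zeta^r=\delta^1_a\delta^p_2\delta^q_3\,\nu\,\omega^2_3\zeta^2 .\label{A9}
\end{align}
In \eqref{A3} we have used \eqref{A1}, and in \eqref{A8} we have used \eqref{A7}. Equation \eqref{A9} holds for $pq=22$ and $pq=23$ in type III, and for all $p,q$ when $Q=0$.

\end{document}
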